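\documentclass[pra]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{NOON states in trapped ions at the speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the shortest time in which a two-level ion, driven on its carrier
and first sidebands, can be brought to a NOON state of two vibrational
modes. If no sideband coupling exceeds $g$ and the fidelity is to approach
one as $N$ grows, this time is $(\pi/2+o(1))\sqrt N/g$. We attain it without
measurements, with a number of pulses polynomial in $\log N$, and prove that
no choice of the driving fields is faster.
\end{abstract}
\maketitle

\section{Introduction}

The motion of a trapped ion can be prepared in number states, squeezed
states \cite{Meekhof} and superpositions of distant coherent states
\cite{Monroe}. With two vibrational modes one can also aim at the entangled
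states
\begin{equation}
|NOON\rangle=\frac{1}{\sqrt2}\left(|N\rangle_x|0\rangle_y
+|0\rangle_x|N\rangle_y\right), \label{noon}
\end{equation}
which allow phase measurements at the Heisenberg limit \cite{Dowling}. Their
sensitivity to noise also grows with $N$, so it matters how fast they can be
made.

Rodr\'{\i}guez-M\'endez and Moya-Cessa proposed to reach $N=8$ with
four-phonon transitions and a final measurement \cite{source}. Zhang {\it et
al.} gave a deterministic scheme for any $N$, with a number of pulses
proportional to $N$, and realized it up to $N=9$ \cite{Zhang}. Schemes of
the latter kind climb the ladder of number states. With a sideband coupling
$g$ they spend at least $\sum_{n\le N}\pi/(2g\sqrt n)\simeq\pi\sqrt N/g$ on
each mode.

Fewer steps are possible. The $N$th sideband gives a number state in one
pulse \cite{Wei,Zhao}, but at a rate proportional to $\eta^N/\sqrt{N!}$,
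where $\eta$ is the Lamb-Dicke parameter. Li {\it et al.} obtain NOON states
of two cavities in three steps with a five-level system \cite{Li}. Their
last step holds a displacement $\sqrt N$ against a detuning $\delta$, which
takes a coupling $g\sim\delta\sqrt N$, and it must be long compared with
$1/\delta\sim\sqrt N/g$. Number states may also be made by amplitude
amplification \cite{Jin,Austin,Roy}, with $O(N^{1/4})$ number-selective
gates, or by postselected filtering \cite{Deng}. Minimum preparation times
have been studied numerically for few quanta \cite{Rojan}. We know of no
earlier scheme that generates (\ref{noon}) for large $N$ in less than the
ladder time $\pi\sqrt N/g$, and of no sharp lower bound.

Here we solve the minimum-time problem to leading order. Let $N$ be large
and let $q$ be any odd integer with $\log_2N\le q\le N^{1/50}$. We will
construct a sequence of $O(q^{22})$ pulses whose duration $T$ and fidelity
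$F$ obey
\begin{equation}
T\le\left(\frac{\pi}{2}+O(q^{-1})\right)\frac{\sqrt N}{g},
\qquad F\ge1-O(q^{-2}). \label{main}
\end{equation}
All implied constants are absolute. This is half the time needed to climb
one ladder, and a quarter of that needed to climb the two in turn. For
$q\simeq\log_2N$ the number of pulses grows more slowly than any power of
$N$. We will then show that the constant $\pi/2$ cannot be lowered, however
many pulses are used and whatever their shape.

\section{Ion-laser interaction}

In the Lamb-Dicke and resolved-sideband limits, an ion with levels
$|g\rangle$ and $|e\rangle$ driven on the carrier and on the first red and
blue sidebands is described by \cite{Leibfried}
\begin{equation}
H(t)=\sum_{j=x,y}\left[\sigma_+\left(r_j(t)a_j+b_j(t)a_j^\dagger\right)
+{\rm H.c.}\right]+H_c(t),\qquad |r_j|,|b_j|\le g. \label{H}
\end{equation}
Here $\hbar=1$, $\sigma_+=|e\rangle\langle g|$, and $H_c$ acts on the
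internal state only, which we call the spin. It contains the carrier drive
and the detuning. The ion starts in $|g\rangle|0\rangle_x|0\rangle_y$, and
$F=\langle NOON|\varrho|NOON\rangle$, with $\varrho$ the final state of the
motion.

A pulse is an interval in which $H$ is constant. With a carrier Rabi
frequency of at least $g$, any spin rotation takes a time $O(1/g)$. Since
$-H$ is allowed whenever $H$ is, a sequence can be inverted at the same
cost.

For $r_j=b_j^*$ the sidebands give the spin-dependent force
$\sigma_x\sum_j(b_ja_j^\dagger+b_j^*a_j)$ \cite{Haljan}. Between two carrier
rotations it produces
\begin{equation}
D_x(\sigma_z\beta_x)D_y(\sigma_z\beta_y)\quad\mbox{in a time}\quad
\max(|\beta_x|,|\beta_y|)/g, \label{force}
\end{equation}
where $D_j(\beta)=\exp(\beta a_j^\dagger-\beta^*a_j)$. We now build two
further operations from these pulses.

{\it Selective rotations.} Consider a quadrature
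$X=\frac12\sum_j(\xi_j^*a_j+\xi_ja_j^\dagger)$ with
$|\xi_x|^2+|\xi_y|^2=1$. In a coherent state $X$ is Gaussian with variance
$1/4$, and we call its mean the coordinate of the state. Let $E_0$ and $E_1$
be sets of real numbers at distance at least $w\ge q/2$ from each other,
whose union is covered by $m$ intervals of length $\ell\ge w$. We want to
apply a given $W\in SU(2)$ to the spin when the coordinate is in $E_1$, and
to do nothing when it is in $E_0$. We use quantum signal processing
\cite{Low,Haah}, which was applied to conditional displacements in
Ref.~\cite{Sinanan}. The cost must not depend on how far apart the intervals
are, so we first wrap the line onto a circle.

Let $x_1,\dots,x_m$ be the centers of the intervals and
$\kappa_0=1/(12m^2\ell)$. There is a $\kappa\in[\kappa_0,2\kappa_0]$ such
that
\begin{equation}
|\kappa(x_i-x_j)-2\pi\nu|>6\kappa_0\ell\quad
\mbox{for all $i,j$ and all integers }\nu\neq0. \label{wrap}
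\end{equation}
Indeed, a pair with $x_i-x_j=d>0$ can violate (\ref{wrap}) only for
$1\le\nu\le\kappa_0d$, and each such $\nu$ excludes a range of $\kappa$ of
length $12\kappa_0\ell/d$. All pairs together exclude at most
$6m^2\kappa_0^2\ell=\kappa_0/2$.

Let $E_0'$ and $E_1'$ be the $w/4$-neighborhoods of $E_0$ and $E_1$. They
are at least $w/2$ apart, and each of their points is within $\ell$ of a
center. By (\ref{wrap}), the sets $\kappa E_0'$ and $\kappa E_1'$ are
therefore at least $2u_0$ apart modulo $2\pi$, where $u_0=\kappa w/4$.

Write $W={\rm diag}(e^{i\omega},e^{-i\omega})$ in its eigenbasis. Take the
$2\pi$-periodic function equal to $e^{i\omega}$ within $u_0$ of
$\kappa E_1'$ and to 1 elsewhere. Convolve it with the normalized kernel
proportional to
\begin{equation}
\left[\frac{\sin(Ju/2)}{J\sin(u/2)}\right]^{2q},\qquad
J=\lceil\pi^2/u_0\rceil.
\end{equation}
The bracket is at least $2/\pi$ for $|u|\le\pi/J$, and its modulus is at
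most $\pi/(J|u|)$ for $|u|\le\pi$. The kernel thus has weight at most
$\pi4^{-q}/(2q-1)\le4^{-q}$ outside $|u|<u_0$. We obtain a trigonometric
polynomial $p(u)$ of degree at most $qJ$, with $|p|\le1$, that is within
$2\cdot4^{-q}$ of $e^{i\omega}$ on $\kappa E_1'$ and of 1 on $\kappa E_0'$.

By the Fej\'er-Riesz theorem there is a trigonometric polynomial $h$ of
degree at most $qJ$ with $|p|^2+|h|^2=1$. Then
\begin{equation}
U(u)=\left(\begin{array}{cc}p&-h^*\\h&p^*\end{array}\right)\in SU(2),
\qquad
\|U-W\|^2=2-2{\rm Re}(pe^{-i\omega})\le2|p-e^{i\omega}|,
\end{equation}
and likewise $\|U-1\|^2\le2|p-1|$. Every $SU(2)$-valued trigonometric
polynomial of degree $d$ is a constant matrix times at most $2d$ factors
$\exp(iu\,{\bf n}\cdot\boldsymbol{\sigma}/2)$, with unit vectors ${\bf n}$
\cite{Haah}. For $u=\kappa X$ each factor is, up to carrier rotations, a
force pulse (\ref{force}) of duration at most $\kappa/(4g)$.

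Hence $U(\kappa X)$ takes $O(qm^2\ell/w)$ pulses, each of duration $O(1/g)$.
In a coherent state, $X$ differs from its mean by more than $w/4$ with
probability at most $2e^{-w^2/8}$. On any spin state times a coherent state
with coordinate in $E_0\cup E_1$, the sequence therefore acts as required,
phases included, with an error in norm of at most
\begin{equation}
2^{1-q}+3e^{-w^2/16}=O(2^{-q}). \label{selerr}
\end{equation}

{\it Reduction to one phonon.} Let $|\chi\rangle$ be a unit vector of one
mode, spanned by $|1\rangle,\dots,|M\rangle$. We want to take
$|g\rangle|\chi\rangle$ to $|g\rangle|1\rangle$ while keeping
$|g\rangle|0\rangle$, both up to phases.

A red-sideband pulse leaves $|g\rangle|0\rangle$ unchanged. On the pair
$|g\rangle|n\rangle$, $|e\rangle|n-1\rangle$ it acts as
$\exp[-i\theta_n(\sigma_x\cos\phi+\sigma_y\sin\phi)]$, and we choose its
length so that $\theta_n=\frac{\pi}{2}\sqrt{n/(2M+1)}$. For odd $Q$ and
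$0<c<1$ there are phases $\phi_1,\dots,\phi_Q$ such that, for every angle
$\theta$, the product $V$ of $Q$ such rotations has diagonal elements of
modulus $|T_Q(\cos\theta/c)|/T_Q(1/c)$, where $T_Q$ is the Chebyshev
polynomial \cite{Yoder}.

Take $c=\cos\theta_1$ and the least odd $Q\ge q/\theta_1$. Since
$1/\cos\theta_1\ge\cosh\theta_1$, the diagonal elements are at most
$2e^{-q}$ for $1\le n\le2M+1$. In $SU(2)$ we have $V^2+1=({\rm tr}\,V)V$.
Applying the sequence twice thus gives the reflection
$2|g,0\rangle\langle g,0|-1$, within $4e^{-q}$, on all states with at most
$2M$ phonons.

Now choose $\varphi$ so that $e^{-i\varphi}\langle1|\chi\rangle\le0$, and
let $|\chi'\rangle$ be the unit vector along
$|\chi\rangle-e^{i\varphi}|1\rangle$. The method of Law and Eberly
\cite{Law} prepares $|g\rangle|\chi'\rangle$ exactly from
$|g\rangle|0\rangle$, with $M$ carrier rotations and $M$ red-sideband pulses
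of duration $O(1/g)$ each. Its inverse adds at most $M$ phonons. Conjugating
our reflection by this sequence gives
$2|g,\chi'\rangle\langle g,\chi'|-1$ on states with at most $M$ phonons,
that is,
\begin{equation}
|g\rangle|\chi\rangle\to-e^{i\varphi}|g\rangle|1\rangle,\qquad
|g\rangle|0\rangle\to-|g\rangle|0\rangle. \label{reduce}
\end{equation}
The error is at most $4e^{-q}$, and there are $O(M+q\sqrt M)$ pulses of
duration $O(1/g)$.

\section{Generation of NOON states}

It is easier to describe the inverse sequence, which takes the NOON state to
the vacuum. In phase space a number state is a ring of radius $R=\sqrt N$.
We first fold each ring into a few short arcs. We then carry all the arcs to
the origin at once, which takes almost all of the time. Finally we remove
the few phonons that are left. We set
\begin{equation}
K=q^3,\qquad\Lambda=q^2,\qquad\mu=q^{-4},\qquad\rho=q^5.
\end{equation}
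These will be the number of arcs per ring, a scaled detuning, a relative
margin and the final size of an arc. Note that $K$ is odd.

We use superpositions of coherent states on a circle \cite{Janszky}. With
$P_n=e^{-N}N^n/n!$, define
\begin{equation}
\Psi[f]=\frac{1}{\sqrt{P_N}}\int_0^{2\pi}\frac{d\phi}{2\pi}
f(\phi)e^{-iN\phi}|Re^{i\phi}\rangle,\qquad
\langle n|\Psi[f]=\sqrt{\frac{P_n}{P_N}}\int_0^{2\pi}\frac{d\phi}{2\pi}
f(\phi)e^{i(n-N)\phi}. \label{Psi}
\end{equation}
Then $\Psi[1]=|N\rangle$, and $e^{i\vartheta(\hat n-N)}$ replaces $f(\phi)$
by $f(\phi-\vartheta)$. For $k=|n-N|$, multiplying the ratios of successive
$P_n$ gives $P_n/P_N\le\exp[-k(k-1)/(2N+2k)]$. Hence $P_n\le P_N$ and
$(1+k)^4P_n/P_N=O(N^2)$. With $\|f\|^2=\int|f|^2d\phi/2\pi$, Parseval's
identity yields
\begin{equation}
\|\Psi[f]\|\le\|f\|,\qquad
\|(1+|\hat n-N|)^2\Psi[f]\|=O(N)\|f\|,\qquad
\|\sqrt{\hat n+1}\,\Psi[f]\|=O(R)\|f\|. \label{norms}
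\end{equation}

For $\|f\|\le1$, the coherent states in (\ref{Psi}) have total weight at
most $P_N^{-1/2}\le2N^{1/4}$, by Stirling's bound. We will use $O(q^4)$
selective rotations. By (\ref{selerr}) their errors add up to
$O(q^4N^{1/4}2^{-q})=O(N^{-1/2})$, so below we may treat them as exact on
coherent states with coordinates in $E_0\cup E_1$.

{\it Folding a ring.} We work on one mode and repeatedly halve the arcs. A
related measurement-free doubling of coherent states on a line was used in
Ref.~\cite{Hastrup} to produce squeezing. Let $\gamma_l=2^{-l}\pi/K$, and
let $f_l$ equal $2^{l/2}$ on the $K$ arcs $|\phi-2\pi j/K|<\gamma_l$ and
zero elsewhere. Thus $\|f_l\|=1$ and $\Psi[f_0]=|N\rangle$. Write
$f_l=f_l^++f_l^-$, where $f_l^+$ is the part with $\phi$ above the center of
each arc. As long as $R\gamma_l>\rho$, we pass from $|g\rangle\Psi[f_l]$ to
$|g\rangle\Psi[f_{l+1}]$ as follows.

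First we mark the upper halves. For $k=0,\dots,K-1$ we apply
$(i\sigma_x)^{(-1)^k}$ wherever $\sin(\phi-k\pi/K)>0$. Consider the sector
$s\pi/K<\phi<(s+1)\pi/K$. If $0\le s<K$, the rotations with $k\le s$ act,
and the total exponent is 1 for even $s$ and 0 for odd $s$. If $K\le s<2K$,
those with $k>s-K$ act, and the result is the same because $K$ is odd. The
upper halves lie in the even sectors and the lower halves in the odd ones,
so
\begin{equation}
|g\rangle\Psi[f_l]\to i|e\rangle\Psi[f_l^+]+|g\rangle\Psi[f_l^-].
\label{mark}
\end{equation}

To realize (\ref{mark}), set aside the angles within $\mu\gamma_l$ of a
multiple of $\pi/K$. They carry at most $2\mu$ of $\|f_l\|^2$, so by
(\ref{norms}) they cause an error of at most $2\sqrt{2\mu}$. For the other
angles, the coordinate $R\sin(\phi-k\pi/K)$ has modulus at least
$w=\mu R\gamma_l/2\ge q/2$. We put its positive values in $E_1$, and its
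negative values and the point 0 in $E_0$. This defines a selective rotation
with $m=K+1$ and $\ell=2R\gamma_l$, which takes $O(q^{11})$ pulses.

Next we slide the two halves onto each other with one detuned red-sideband
pulse,
\begin{equation}
H=g\Lambda R\,\sigma_z+g(\sigma_+a+\sigma_-a^\dagger),\qquad
t_l=\gamma_lR\sqrt{\Lambda^2+1}/g. \label{detuned}
\end{equation}
On the pair $|g\rangle|n\rangle$, $|e\rangle|n-1\rangle$, this Hamiltonian
is $\varepsilon_n\sigma_z$, with $\varepsilon_n=g\sqrt{\Lambda^2N+n}$,
tilted by an angle of at most $\sqrt n/(\Lambda R)$. Its evolution operator
differs from $e^{-i\varepsilon_nt_l\sigma_z}$ by no more than that angle.
Moreover, $|\sqrt{A+z}-\sqrt A-z/(2\sqrt A)|\le z^2/(2A^{3/2})$ for
$z\ge-A$. Taking $A=(\Lambda^2+1)N$ we find
\begin{equation}
\left|(\varepsilon_n-\varepsilon_N)t_l-\frac{\gamma_l}{2}(n-N)\right|
\le\frac{\gamma_l(n-N)^2}{2\Lambda^2N}.
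\end{equation}

By (\ref{norms}), the pulse therefore acts on the marked state as
$\exp[-i\sigma_z\gamma_l(\hat n-N)/2]$, up to a constant phase for each spin
state and an error $O(1/\Lambda)$. The upper halves move down by
$\gamma_l/2$ and the lower halves move up by $\gamma_l/2$, so both
$f_l^\pm$ become $f_{l+1}/\sqrt2$. The spin then factors out, and a carrier
rotation leaves $|g\rangle\Psi[f_{l+1}]$.

We stop at the first $l=L$ with $R\gamma_L\le\rho$. There are
$L\le\log_2N\le q$ rounds, each with error $O(q^{-2})$, and the pulses
(\ref{detuned}) last $\sum_lt_l=O(R\Lambda/Kg)=O(R/qg)$ in all.

If the mode starts in the vacuum instead, the selective rotations do nothing
and each pulse (\ref{detuned}) only rotates the spin, up to an error
$1/(\Lambda R)$. We return this spin to $|g\rangle$ with one more selective
rotation, with $X=(a+a^\dagger)/2$, $E_1=\{0\}$ and $\ell=2w=2\rho$. The
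arcs can be put in $E_0$, because $|\cos(2\pi j/K)|\ge1/K$ for odd $K$.
Folding the two modes in turn thus gives
\begin{equation}
|g\rangle|NOON\rangle\to\frac{|g\rangle}{\sqrt2}
\left(\Psi[f_L]_x|0\rangle_y+|0\rangle_x\Psi[f_L]_y\right), \label{folded}
\end{equation}
with error $O(1/q)$ and $O(q^{15})$ pulses.

{\it Carrying the arcs to the origin.} The state (\ref{folded}) consists of
$2K$ clusters of two-mode coherent states. Each lies within $\rho$ of its
center, which is of the form $(\pm v_j,0)$ or $(0,\pm v_j)$, with
$v_j=Re^{i\pi j/K}$ and $0\le j\le K$. Let $d_k=(v_k-v_{k-1})/2$. Since
$v_K=-v_0$,
\begin{equation}
v_j=\sum_{k=1}^{j}d_k-\sum_{k=j+1}^{K}d_k.
\end{equation}
With ${\bf e}_k^\pm=(d_k/2,\pm d_k/2)$ we have
$(d_k,0)={\bf e}_k^++{\bf e}_k^-$ and $(0,d_k)={\bf e}_k^+-{\bf e}_k^-$.
Every center is therefore a sum of the same $2K$ vectors ${\bf e}_k^\pm$,
and only the signs depend on the cluster.

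We apply the $2K$ force pulses (\ref{force}) with
$(\beta_x,\beta_y)={\bf e}_k^\pm$. If before each pulse every cluster is
given the value of $\sigma_z$ opposite to its sign, all the centers arrive
at the origin. These pulses last
\begin{equation}
\frac1g\sum_{k=1}^K|d_k|=\frac{KR}{g}\sin\frac{\pi}{2K}
\le\frac{\pi\sqrt N}{2g}. \label{leading}
\end{equation}

To set the spins we must tell the clusters apart, even when their paths
meet. We therefore shift each cluster beforehand, in the mode that holds its
arc, by a positive multiple of $5\rho$. We require the values of
${\rm Re}(z_x+z_y)$ at the shifted centers $(z_x,z_y)$ to differ by at least
$5\rho$ before each of the $2K$ pulses and after the last one. Choose the
shifts one at a time. Each earlier cluster excludes at most two multiples at
each of these $2K+1$ instants, so shifts of size $O(K^2\rho)=O(q^{11})$
suffice. At each instant, any set of clusters can then be flipped by one
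selective rotation, with $\xi_x=\xi_y=1/\sqrt2$, $m=2K$ and $\ell=2w=2\rho$.
We use the last of these rotations to return all spins to $|g\rangle$.

It remains to produce the shifts. To move one cluster alone, we apply a
force that moves the $|g\rangle$ states by half the shift, flip that
cluster, apply the opposite force, and flip it back. These flips use the
quadrature along the center of the cluster. Along it the other centers are
at least $R[1-\cos(2\pi/K)]\ge8R/q^6$ away, which is much more than
$q^{11}$, so we may again take $m=2K$ and $\ell=2w=2\rho$. The shifts take a
time $O(q^{14}/g)$, and the whole stage has $O(q^{10})$ pulses.

{\it Removing the last phonons.} In each cluster, the mode that started in
the vacuum has undergone no net displacement. The state is therefore
\begin{equation}
\frac{|g\rangle}{\sqrt2}\left(|\chi_1\rangle_x|0\rangle_y
+|0\rangle_x|\chi_2\rangle_y\right).
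\end{equation}
Here $|\chi_1\rangle$ and $|\chi_2\rangle$ are known superpositions, of
total weight at most $2N^{1/4}$, of coherent states with
$4\rho\le|\alpha|\le\alpha_{\max}=O(q^{11})$. They include the phases
produced by the flips and displacements. Their norms are $1+O(1/q)$, because
the estimates above hold for each branch separately.

Let $M=\lceil4\alpha_{\max}^2\rceil=O(q^{22})$. Each of these coherent
states has vacuum amplitude at most $e^{-8\rho^2}$, and has more than $M$
phonons with probability at most $e^{(e-1)|\alpha|^2-M}\le e^{-M/2}$. With
an error $O(1/q)$, we may thus take $|\chi_1\rangle$ and $|\chi_2\rangle$ to
be unit vectors spanned by $|1\rangle,\dots,|M\rangle$. Applying
(\ref{reduce}) to each mode gives
\begin{equation}
\frac{|g\rangle}{\sqrt2}\left(e^{i\varphi_1}|1\rangle_x|0\rangle_y
+e^{i\varphi_2}|0\rangle_x|1\rangle_y\right).
\end{equation}
This state is obtained from $|g\rangle|0\rangle_x|0\rangle_y$ by a blue
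$\pi/2$ pulse on $x$, a blue $\pi$ pulse on $y$ and a carrier $\pi$ pulse,
with suitable phases.

We apply these three pulses and then the inverse of the three stages. The
result is $|g\rangle|NOON\rangle$ with an error $O(1/q)$ in norm, so
$F\ge1-O(q^{-2})$. There are $O(q^{22})$ pulses. Their duration is
(\ref{leading}), plus $O(R/qg)$ for the detuned pulses, plus $O(q^{22}/g)$
for everything else, carrier rotations included. Since $q^{23}\le R$, this
proves (\ref{main}).

\section{Minimum generation time}

We now allow arbitrary functions $r_j(t)$ and $b_j(t)$ in (\ref{H}), and an
arbitrarily strong $H_c(t)$. For
$X_\theta=(a_xe^{-i\theta}+a_x^\dagger e^{i\theta})/2$ we have
\begin{equation}
[X_\theta,H]=c_\theta\sigma_+-c_\theta^*\sigma_-,\qquad
c_\theta=\frac12\left(b_xe^{-i\theta}-r_xe^{i\theta}\right).
\end{equation}
This operator has norm $|c_\theta|$ and commutes with $X_\theta$. We use an
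exponential weight, in the manner of Combes and Thomas \cite{Combes}. The
vector $e^{\lambda X_\theta}|\psi(t)\rangle$ evolves with
$H+\lambda[X_\theta,H]$. For imaginary $\lambda$ this is a unitary change of
picture, and the Dyson series in the bounded term extends it to all
$\lambda$. For real $\lambda$ it follows that
\begin{equation}
\|e^{\lambda X_\theta}\psi(T)\|\le e^{|\lambda|s(\theta)+\lambda^2/4},
\qquad s(\theta)=\int_0^T|c_\theta|\,dt, \label{cone}
\end{equation}
where $e^{\lambda^2/4}$ is the initial value for the vacuum.

The average of $|c_\theta|$ over $\theta$ is convex in $r_x$ and in $b_x$.
For $|r_x|,|b_x|\le G$ it is therefore largest when both moduli equal $G$,
and it is then $2G/\pi$. Hence there is a direction $\theta$ with
\begin{equation}
s(\theta)\le\frac2\pi\int_0^T\max(|r_x|,|b_x|)\,dt\le\frac{2gT}{\pi}.
\label{width}
\end{equation}
This explains the constant in (\ref{main}). By Cauchy's perimeter formula,
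the convex region with support function $s(\theta)$ has perimeter at most
$4gT$, and it has to enclose a ring of length $2\pi\sqrt N$.

To turn this into a bound on $F$, fix that direction and let $\zeta>0$
satisfy $2gT/\pi+\zeta\le R$. Let $S$ be the set of angles for which
$x_\phi=R\cos(\phi-\theta)$ obeys $|x_\phi|\ge2gT/\pi+\zeta$. It is a
fraction $(2/\pi)\arccos[(2gT/\pi+\zeta)/R]$ of the circle. We have
$\|e^{-\lambda X_\theta}|Re^{i\phi}\rangle\|
=e^{-\lambda x_\phi+\lambda^2/4}$. For $\phi\in S$, take
$\lambda=\zeta\,{\rm sign}(x_\phi)$. The Cauchy-Schwarz inequality and
(\ref{cone}) give
\begin{equation}
|\langle Re^{i\phi},\Phi|\psi(T)\rangle|\le e^{-\zeta^2/2} \label{tail}
\end{equation}
for every unit vector $\Phi$ of the spin and the $y$ mode.

Now $\sqrt F$ is the overlap of $\psi(T)$ with $|NOON\rangle$ times the best
spin state. In (\ref{noon}) write $|N\rangle_x=\Psi[1_S]+\Psi[1-1_S]$, where
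$1_S$ is the indicator function of $S$. By (\ref{tail}), the first part
contributes at most $2N^{1/4}e^{-\zeta^2/2}$. What remains of the NOON state
is a sum of two orthogonal terms, and by (\ref{norms}) its squared norm is
at most $(\|1-1_S\|^2+1)/2$. For every $N\ge1$ and every choice of the
fields we conclude that
\begin{equation}
\sqrt F\le\left[1-\frac1\pi\arccos\frac{2gT/\pi+\zeta}{\sqrt N}\right]^{1/2}
+2N^{1/4}e^{-\zeta^2/2}. \label{bound}
\end{equation}

If $T\le\tau\pi\sqrt N/(2g)$ with a fixed $\tau<1$, the choice
$\zeta=\sqrt{2\ln N}$ gives
\begin{equation}
\limsup_{N\to\infty}F\le1-\frac{\arccos\tau}{\pi}<1.
\end{equation}
Together with (\ref{main}), this shows that the minimum time for $F\to1$ is
\begin{equation}
T_{\min}=\left(\frac\pi2+o(1)\right)\frac{\sqrt N}{g}.
\end{equation}

If only one mode can be addressed at a time, as in Ref.~\cite{source}, the
minimum is $(\pi+o(1))\sqrt N/g$. Indeed, the two factors in (\ref{force})
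commute and may be applied in turn, while one of the modes is driven for at
most $T/2$, which halves the bound (\ref{width}) for that mode.

\section{Conclusions}

A two-level ion driven on its carrier and first sidebands can generate NOON
states of arbitrarily high order in a time $(\pi/2+o(1))\sqrt N/g$, and in
no less. The optimum needs no measurement, no auxiliary level and only
polylogarithmically many pulses. With the $y$ mode left out, the same
arguments give the same minimum time for the number state $|N\rangle$.

The bound (\ref{bound}) holds for every $N$, but the construction is
asymptotic. We have not optimized its exponents, and our estimates apply
only at values of $N$ far beyond any experiment. We claim no gain at
$N\simeq10$, where ladder schemes also have the advantage of being exact.

The optimality refers to a limit $g$ on each sideband coupling. If the power
$|r_j|^2+|b_j|^2$ is limited instead, the gain over a single ladder is
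$\sqrt2$. If $|r_j|+|b_j|$ is limited, the two times agree and only the
saving in pulses remains. We have not found the minimum time in those cases.
Finally, all results concern the ideal Hamiltonian (\ref{H}), which omits
decoherence and corrections to the Lamb-Dicke and resolved-sideband
approximations. These become more important as $N$ grows.

\end{document}
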